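\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\Large\bf Topology of the exact geometric phase;\\ when it is trivial and when it is anomalous}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fujikawa argued from a two-level example that geometric phases carry no exact topology. We determine when this is true for cyclic evolution, without an adiabatic approximation or a gap assumption. For a generic drive on an amenable lattice, finite or infinite, every exact Abelian geometric phase has zero monopole charge. The same holds for confined Schr\"odinger particles. On every non-amenable lattice, such as a trivalent tree or a hyperbolic tiling, we construct a solvable nearest-neighbor model whose nonzero charge survives all small perturbations. Generic triviality on a lattice is thus equivalent to amenability. The surviving charge is state independent and needs infinitely many degrees of freedom, like the chiral anomaly. We also find the sharp speed limit for producing it.
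\end{abstract}

\section{Introduction}

When a geometric phase~\cite{berry,aa} is followed around a closed family of Hamiltonians, it winds an integer number of times. This integer is its monopole charge. Fujikawa~\cite{fujikawa} solved the problem of a spin in a rotating field and found that the monopole disappears at high frequency. He inferred that every geometric phase is topologically trivial, in contrast to the chiral anomaly. Later work on the same model located the change of topology at a finite frequency~\cite{deguchi,review}, below which the exact phase does have a charge.

More is known from the theory of Thouless pumps, where the charge is the winding number of a quasienergy~\cite{kitagawa}. With finitely many levels the charges add up to zero. A nonzero charge then forces a level crossing, which a generic perturbation removes~\cite{avron,privitera}; see also~\cite{sun,vuina}. This reasoning needs a finite sum over levels and isolated crossings. Neither is available in general for an infinite system, where a cyclic state can lie inside a dense or continuous spectrum~\cite{hone}.

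Here we treat infinite systems as well. With the definitions of Section 2.1, the results are as follows.

\medskip\noindent
1. For a generic drive, all families of cyclic states have the same charge.

\smallskip\noindent
2. This charge is zero on every amenable lattice, and for confined Schr\"odinger particles. The period, strength and disorder of the drive are arbitrary.

\smallskip\noindent
3. On every non-amenable lattice, each integer occurs as the charge throughout an open ball of drives. Hence \emph{exact cyclic geometric phases on a lattice are generically trivial if and only if the lattice is amenable.}

\smallskip\noindent
4. A nonzero charge protected by a quasienergy gap of angle $g$ requires a time-integrated bandwidth of at least $2\pi+g$. Bounded Hamiltonians attain this value for every $0<g\le2\pi$.

\medskip\noindent
We use tools from spectral theory and coarse geometry, which are credited where they appear. We set $\hbar=1$.

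\section{General formulation}

\subsection{Drives and the monopole charge}

Consider
\begin{equation}
H(t,s)=H_0+V(t,s),\qquad 0\le t\le T,\quad s\in\mathbb R/2\pi\mathbb Z ,
\end{equation}
where $H_0$ is fixed and $V$ takes values in a Banach space $\mathcal B$ of bounded self-adjoint operators. We study two classes.

\medskip\noindent
(L) \emph{Lattices.} Let $X$ be a connected graph with degrees at most $\Delta$. The Hilbert space is $\ell^2(X)$, $H_0=0$, and $\mathcal B$ consists of all bounded self-adjoint operators with only on-site and nearest-neighbor matrix elements. The graph is \emph{amenable} if
\begin{equation}
h(X)=\inf_{F}\frac{|\partial F|}{|F|}
\end{equation}
vanishes. Here $F$ runs over finite nonempty sets of sites and $\partial F$ is the set of edges leaving $F$. Euclidean lattices are amenable, and so are finite graphs, which cover all $N$-level systems. Regular trees of degree at least three and regular hyperbolic tilings are not. A longer finite range or several orbitals can be included by adding edges or vertices, which does not affect amenability.

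\medskip\noindent
(S) \emph{Confined Schr\"odinger particles.} Let $H_0=(-i\nabla-A)^2+W$ on a Riemannian configuration space, with smooth $A$ and $W\ge0$, defined by the Friedrichs extension. We assume $\Tr e^{-\beta H_0}<\infty$ for all $\beta>0$. The space $\mathcal B$ is the norm closure of the operators $f+K$, where $f$ is a bounded real Lipschitz potential and $K$ is self-adjoint of finite rank.

\medskip
A \emph{drive} is a continuous loop $s\mapsto V(\cdot,s)\in L^1([0,T],\mathcal B)$. Drives form a Banach space with the distance
\begin{equation}\label{dist}
d(V,V')=\max_s\int_0^T\|V(t,s)-V'(t,s)\|\,dt .
\end{equation}
A property is \emph{generic} if it holds outside a countable union of nowhere dense sets. By Baire's theorem it then holds on a dense set.

Let $U(t,s)$ be the evolution operator and $U(s)=U(T,s)$. Duhamel's formula gives $\|U(s)-U'(s)\|\le d(V,V')$. The spectra of two unitary operators differ by at most the norm of their difference. Subdividing the segment from $V$ to $V'$ turns chords into arcs, so
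\begin{equation}\label{move}
\spec U'(s)\ \text{ lies within arc distance }\ d(V,V')\ \text{ of }\ \spec U(s).
\end{equation}

A \emph{cyclic family} is a continuous loop of unit vectors $\psi(s)$ with
\begin{equation}
U(s)\psi(s)=e^{i\phi(s)}\psi(s).
\end{equation}
The vector $w(t,s)=e^{-i\phi t/T}U(t,s)\psi(s)$ is periodic in $t$. Its holonomy is the exact geometric phase~\cite{aa,fujikawa},
\begin{equation}\label{gamma}
\gamma(s)=\int_0^T\langle w|i\partial_t|w\rangle\,dt
=\phi(s)+\int_0^T\langle w|H|w\rangle\,dt .
\end{equation}
The last integral is periodic in $s$. Following the phases continuously, we obtain the \emph{charge}
\begin{equation}
C=\frac{\gamma(2\pi)-\gamma(0)}{2\pi}=\frac{\phi(2\pi)-\phi(0)}{2\pi}.
\end{equation}
Up to orientation, this is the Chern number over the $(t,s)$ torus. In class (S), $\gamma$ is defined when the energy integral in \eqref{gamma} is finite and continuous. The expression in terms of $\phi$ always makes sense, and we use it as the definition of $C$.

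\subsection{Gaps and state independence}

A \emph{gap function} is a continuous loop $\zeta(s)$ on the unit circle with $\zeta(s)\notin\spec U(s)$ for all $s$. If one exists, the principal logarithm gives
\begin{equation}\label{log}
U(s)=-\zeta(s)\,e^{ik(s)},\qquad \|k(s)\|<\pi ,
\end{equation}
with $k$ self-adjoint, norm continuous and periodic. Let $\nu$ be the winding number of $\zeta$.

Suppose $\zeta'=-\zeta e^{iu}$ is a second gap function, with $u(s)$ real and continuous on $\mathbb R$. Then $u(s)\notin\spec k(s)$, so the spectral projection of $k(s)$ below $u(s)$ is norm continuous. If the two windings differed, $u$ would take values below $-\pi$ and above $\pi$. The projection would then pass continuously from $0$ to $1$, which is impossible.

Next, for any cyclic family the ratio $e^{i\phi}/\zeta$ never equals $1$, and hence does not wind. We have found:

\medskip\noindent
(A) \emph{If a drive has a gap function, all its gap functions have the same winding number $\nu$, and every cyclic family has charge $C=\nu$.}

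\subsection{Generic drives}

We now show that the gap need not be assumed. The idea is that an eigenvector which survives all weak local kicks must belong to an isolated eigenvalue. The estimate \eqref{mass} below is of the kind used for rank-one perturbations in~\cite{rankone}.

For a continuous loop of unit vectors $\xi(s)$, put
\begin{equation}
\epsilon=\tfrac14\min_s\max_{x\in X}|\langle x|\xi(s)\rangle|\quad\text{in class (L)},
\qquad \epsilon=\tfrac14\quad\text{in class (S)}.
\end{equation}
This number is positive and depends continuously on $\xi$. Let $Z(\xi)$ be the set of drives for which every $U(s)$ has a unit eigenvector $\psi$ with $\|\psi-\xi(s)\|\le\epsilon$.

The set $Z(\xi)$ is closed. Indeed, the condition reads ${\rm Re}\langle\xi|\psi\rangle\ge1-\epsilon^2/2$. Along a convergent sequence of drives, at fixed $s$, pass to a subsequence whose eigenvalues converge and whose eigenvectors converge weakly. The limit is an eigenvector of norm at most one which satisfies this inequality, and normalizing it preserves the inequality.

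For a drive in $Z(\xi)$, two such eigenvectors at equal or nearby parameters $s,s'$ have overlap at least $1/2$. Their eigenvalues satisfy
\begin{equation}\label{overlap}
(z-z')\langle\psi'|\psi\rangle=\langle\psi'|U(s)-U(s')|\psi\rangle .
\end{equation}
The eigenvalue $z(s)$ is therefore unique and continuous in $s$.

Suppose now that $Z(\xi)$ contains the open ball of radius $\delta\le1$ about $V$. Fix $s=s_0$, and write $U=U(s_0)$ and $\xi=\xi(s_0)$. We claim that there is a set $\Sigma$ of unit vectors, with dense linear span, such that each $v\in\Sigma$ satisfies $|\langle v|\xi\rangle|\ge2\epsilon$ and all the operators
\begin{equation}\label{kick}
U_a=Ue^{ia|v\rangle\langle v|}=U+(e^{ia}-1)\,U|v\rangle\langle v|,\qquad |a|\le\delta/2,
\end{equation}
are produced at $s_0$ by drives in the ball.

In class (S), take all unit vectors with $|\langle v|\xi\rangle|\ge1/2$. Adding the rank-one term $-(a/T)\,U(t,s_0)|v\rangle\langle v|U(t,s_0)^\dagger$ to $V$ gives \eqref{kick}.

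In class (L) only nearest-neighbor terms are allowed. Call $\int\|H\|dt$ the cost of a sequence of pulses. We can run the pulses during $[0,\eta]$ and the original drive, uniformly speeded up, during $[\eta,T]$. This multiplies $U$ on the right by the evolution of the pulses. The distance from $V$ is at most the cost plus a term which vanishes as $\eta\to0$, because translations and dilations act continuously on $L^1$, uniformly on the compact set $\{V(\cdot,s)\}$.

Choose a site $x$ with $|\langle x|\xi\rangle|\ge4\epsilon$. For each $y\ne x$, take a finite path $F$ from $x$ to $y$. The on-site and hopping terms on $F$ generate the Lie algebra $u(|F|)$. By the Chow--Rashevskii theorem~\cite{montgomery}, the evolutions they produce at cost less than $\delta/8$ include a neighborhood of the identity in $U(|F|)$. This neighborhood contains a rotation $R_y$ of the $(x,y)$ plane by a nonzero angle, which we take so small that $v=R_y|x\rangle$ has $|\langle v|\xi\rangle|\ge2\epsilon$. The kick
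\begin{equation}
e^{ia|v\rangle\langle v|}=R_y\,e^{ia|x\rangle\langle x|}R_y^\dagger
\end{equation}
costs less than $3\delta/4$. The vectors $|x\rangle$ and $R_y|x\rangle$ form the required set $\Sigma$.

Fix $v\in\Sigma$. Each $U_a$ has a unit eigenvector $\psi_a$ within $\epsilon$ of $\xi$, with eigenvalue $z_a$. Thus $|\langle v|\psi_a\rangle|\ge\epsilon$ and $|\langle\psi_b|\psi_a\rangle|\ge1/2$. Since $U_bv=e^{ib}Uv$, we also have $|\langle\psi_b|U|v\rangle|=|\langle\psi_b|v\rangle|$. The identity \eqref{overlap}, applied to $U_a$ and $U_b$, now gives
\begin{equation}\label{bilip}
\epsilon^2|e^{ia}-e^{ib}|\le|z_a-z_b|\le2|e^{ia}-e^{ib}| .
\end{equation}
So $a\mapsto z_a$ is continuous and injective, and its image contains the arc
\begin{equation}
I=\{z:\ |z|=1,\ |z-z_0|<\epsilon^2|e^{i\delta/2}-1|\},\qquad z_0=z(s_0).
\end{equation}
The length of $I$ depends on neither $v$ nor $s_0$.

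Let $Q$ be the spectral measure of $U$. The eigenvalue equation for $U_a$ is
\begin{equation}
(U-z_a)\psi_a=-(e^{ia}-1)\langle v|\psi_a\rangle\,Uv .
\end{equation}
Apply $Q(I')$, where $I'$ is an arc of length $\ell$ containing $z_a\neq z_0$. The left side then has norm at most $\ell$, and \eqref{bilip} gives
\begin{equation}\label{mass}
\|Q(I')v\|\le\frac{2\ell}{\epsilon\,|z_a-z_0|}.
\end{equation}
Cut any closed arc $I''\subset I\setminus\{z_0\}$ into $N$ equal pieces. Each piece contains some $z_a$, so $\|Q(I'')v\|^2\le N\cdot O(N^{-2})$. Hence $Q(I'')v=0$. Since $\Sigma$ has dense span, $I\setminus\{z_0\}$ contains no spectrum of $U$. It follows that $e^{i\theta}z(s)$ is a gap function for a small constant $\theta>0$.

Finally, let $\xi$ run over a countable dense set of loops. The boundary of each closed set $Z(\xi)$ is nowhere dense. A drive with a cyclic family lies in some $Z(\xi)$, and it is an interior point unless it lies on that boundary. This proves:

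\medskip\noindent
(B) \emph{In both classes, a generic drive either has no cyclic family or has a gap function.}

\medskip\noindent
Result 1 follows from (A) and (B).

\subsection{Regularized Jacobian and triviality}

A \emph{regulator} is a sequence of density matrices $\rho_n$, commuting with $H_0$, such that
\begin{equation}\label{reg}
\|[\rho_n,B]\|_1\to0\qquad\text{for every }B\in\mathcal B ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. We show that a regulator forces $\nu=0$. The argument is an asymptotic version of the determinant associated with a trace~\cite{hs}.

A gap function survives small changes of $V$ and of $\zeta$. After convolution in $s$ we may therefore assume that both are smooth in $s$. Define the winding of the Jacobian of $U$, per state, by
\begin{equation}\label{jac}
J[\rho]=\frac1{2\pi}\oint ds\,\Tr\rho\,(-iU^\dagger\partial_sU).
\end{equation}
We evaluate it in two ways, using the inequality
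\begin{equation}\label{cyc}
|\Tr\rho\,(G^\dagger BG-B)|\le\|[\rho,G]\|_1\,\|B\|\qquad(G\text{ unitary}).
\end{equation}

First, the Schr\"odinger equation gives
\begin{align}
-iU^\dagger\partial_sU&=-\int_0^TU(t,s)^\dagger\,\partial_sV(t,s)\,U(t,s)\,dt,\\
\|[\rho_n,U(t,s)]\|_1&\le\int_0^T\|[\rho_n,V(t',s)]\|_1\,dt'\to0 .
\end{align}
By \eqref{cyc} and dominated convergence,
\begin{equation}\label{first}
J[\rho_n]=-\frac1{2\pi}\oint ds\,\partial_s\int_0^T\Tr\rho_nV\,dt+o(1)=o(1).
\end{equation}

Second, \eqref{log} gives
\begin{equation}
-iU^\dagger\partial_sU=-i\zeta^{-1}\partial_s\zeta+\int_0^1e^{-i\kappa k}(\partial_sk)\,e^{i\kappa k}\,d\kappa .
\end{equation}
The operators $G$ with $\|[\rho_n,G]\|_1\to0$ form a norm-closed $*$-algebra. It contains $U(s)$, and hence its continuous functions $e^{i\kappa k(s)}$. Therefore
\begin{equation}\label{second}
J[\rho_n]=\nu+\frac1{2\pi}\oint ds\,\partial_s\Tr\rho_nk+o(1)=\nu+o(1).
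\end{equation}
Comparison of \eqref{first} and \eqref{second} gives $\nu=0$.

It remains to find regulators. On an amenable lattice, choose $F_n$ with $|\partial F_n|/|F_n|\to0$. Let $\chi_n$ be the projection onto $F_n$ and $\rho_n=\chi_n/|F_n|$. For $B\in\mathcal B$ the operator $\chi_nB(1-\chi_n)$ has rank at most $|\partial F_n|$, so
\begin{equation}
\|[\rho_n,B]\|_1\le2\|B\|\,\frac{|\partial F_n|}{|F_n|}\to0 .
\end{equation}

In class (S) we use the heat kernel, as in the evaluation of the chiral Jacobian~\cite{jacobian}. Let $\rho=e^{-\beta H_0}/\Tr e^{-\beta H_0}$, with eigenvalues $p_j$ belonging to the energies $E_j$. The inequality $|\tanh x|\le|x|$ gives
\begin{equation}
(\sqrt{p_j}-\sqrt{p_l})^2\le\tfrac{\beta}{4}(E_l-E_j)(p_j-p_l).
\end{equation}
A bounded Lipschitz function $f$ preserves the form domain of $H_0$ and obeys the sum rule
\begin{equation}
\sum_l(E_l-E_j)\,|\langle l|f|j\rangle|^2=\langle j|\,|\nabla f|^2\,|j\rangle .
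\end{equation}
Combining these, we bound the Hilbert--Schmidt norm by $\|[\rho^{1/2},f]\|_2^2\le\frac\beta2\|\nabla f\|_\infty^2$. The double sum converges absolutely because $\Tr\rho H_0<\infty$. Hence
\begin{equation}
\|[\rho,f]\|_1\le2\,\|[\rho^{1/2},f]\|_2\le\sqrt{2\beta}\,\|\nabla f\|_\infty .
\end{equation}
For $K$ of finite rank, $\|[\rho,K]\|_1\le2\|K\|_1/\Tr e^{-\beta H_0}$. Both bounds vanish as $\beta\to0$, and \eqref{reg} extends to the norm closure. Together with (A) and (B), this proves result 2:

\medskip\noindent
(C) \emph{On an amenable lattice, and in class (S), every gap function has $\nu=0$. For a generic drive, every cyclic family has $C=0$.}

\medskip
This is a statement about individual cyclic states. It does not forbid the robust spectral flow of edge modes~\cite{rudner,kolodrubetz}, which enter the bulk spectrum during the cycle.

\subsection{Non-Abelian phases}

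When a gap is present, the conclusion extends to all homotopy invariants of a non-Abelian phase. Let the parameter run over a compact connected manifold $M$, and suppose there is a gap function on $M$. An isolated eigenvalue of constant finite multiplicity provides one.

Let $P$ be a continuous family of finite-rank projections commuting with $U$. Its holonomy~\cite{anandan} is the unitary operator $\Gamma=UD(T)$ on the range of $P$, where
\begin{equation}
\partial_tD=i\,P\,U(t)^\dagger H(t)U(t)\,P\,D,\qquad D(0)=1 .
\end{equation}
In class (S) we again assume that the energy matrix is integrable in time and continuous in the parameter. Since $k$ in \eqref{log} commutes with $P$, the operators
\begin{equation}
-\zeta\,e^{i\kappa k}D(\kappa T),\qquad0\le\kappa\le1,
\end{equation}
join $\Gamma$ to the scalar $-\zeta$. In the cases covered by (C), $\zeta$ has zero winding on every loop of $M$, and so it has a continuous logarithm. Thus \emph{$\Gamma$ can be deformed to the identity over the whole of $M$.}

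\subsection{Speed limit}

Let $H_0=0$ and allow arbitrary bounded Hamiltonians. Define the integrated bandwidth
\begin{equation}
\mathcal A=\max_s\int_0^T\big[\max\spec H(t,s)-\min\spec H(t,s)\big]\,dt .
\end{equation}
Subtracting the midpoint of the spectrum from $H$ multiplies $U(s)$ by a phase without winding. We may thus assume $d(V,0)=\mathcal A/2$.

If $\mathcal A<2\pi$, then $-1$ is a gap function by \eqref{move}, and every charge vanishes. This first bound also follows from the isoholonomic inequality~\cite{isoholonomic}.

A protected charge costs more. Suppose that $\zeta$ has winding $\nu\ne0$, and that the open arc of length $g$ centered at $\zeta(s)$ is free of spectrum for all $s$. Assume $\mathcal A<2\pi+g$ and put $\kappa=2\pi/(2\pi+g)$. Then
\begin{equation}
d(\kappa V,0)<\pi,\qquad d(\kappa V,V)<g/2 .
\end{equation}
By \eqref{move}, both $-1$ and $\zeta$ are gap functions of the drive $\kappa V$. This contradicts (A). We conclude:

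\medskip\noindent
(D) \emph{A nonzero charge requires $\mathcal A\ge2\pi$. A winding gap of angle $g$ requires}
\begin{equation}\label{speed}
\mathcal A\ge2\pi+g .
\end{equation}
Sections 3.1 and 3.3 show that both bounds are sharp.

\section{Exactly solvable examples}

\subsection{Spin in a rotating field}

The model of~\cite{fujikawa} is $H=-\frac b2\,\vec n\cdot\vec\sigma$ with $T=2\pi/\omega$. We close its family of cones by an arc of static fields:
\begin{equation}
\vec n=\begin{cases}(\sin s\cos\omega t,\ \sin s\sin\omega t,\ \cos s),&0\le s\le\pi,\\
(\sin s,\ 0,\ \cos s),&\pi\le s\le2\pi .\end{cases}
\end{equation}
On the first half, passing to the rotating frame gives
\begin{equation}
U(s)=-\exp(i\pi\,\vec\Omega\cdot\vec\sigma/\omega),\qquad\vec\Omega=(b\sin s,\ 0,\ b\cos s+\omega).
\end{equation}
Let $b>\omega$. The spin along $\vec\Omega$ on the first half, and along $\vec n$ on the second, is a cyclic family. Its eigenvalue is $-e^{i\pi\Omega/\omega}$ on the first half and constant on the second. Since $\Omega$ decreases from $b+\omega$ to $b-\omega$, we have $C=-1$. Here $\mathcal A=2\pi b/\omega$, so the first bound in (D) is approached as $b\downarrow\omega$.

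The ratio $\Omega/\omega$ necessarily passes through an integer, where $U=\pm1$ and the levels cross. By (C), an arbitrarily small perturbation removes all charged families, however slow the rotation.

The same model shows why (C) must be restricted to cyclic evolution. Start with the spin along $\vec n(0,s)$. On the first half, its return amplitude is
\begin{equation}
-\cos\frac{\pi\Omega}{\omega}-i\cos\alpha\,\sin\frac{\pi\Omega}{\omega},\qquad
\cos\alpha=\frac{b+\omega\cos s}{\Omega}>0 ,
\end{equation}
and on the second half it is constant. The amplitude never vanishes, and deforming $\cos\alpha$ to $1$ shows that its winding is $-1$. Both facts survive small perturbations. The non-cyclic phase~\cite{samuel} can therefore have a stable charge even for two levels.

\subsection{Non-amenable lattices}

Let $h(X)>0$, and choose an integer $q\ge1/h(X)$. There is an integer flow on the edges with
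\begin{equation}\label{flow}
j(x,y)=-j(y,x),\qquad|j(x,y)|\le q,\qquad\sum_{y\sim x}j(x,y)=1\quad\text{for all }x .
\end{equation}
Such flows are due to Block and Weinberger~\cite{bw}, and we recall a proof. Take a finite set $\Lambda$ and merge its complement into a sink. Give each edge capacity $q$, and join a source to each site of $\Lambda$ with capacity $1$. A cut with $F\subset\Lambda$ on the source side has capacity $|\Lambda\setminus F|+q|\partial F|\ge|\Lambda|$. The integer max-flow min-cut theorem then gives \eqref{flow} on $\Lambda$. Let $\Lambda$ increase to $X$, and take a subsequence which converges on each edge.

Color the edges with $m\le2\Delta-1$ colors, so that edges of one color share no site. For each color $c$ define
\begin{equation}
S_c(s)=\sum_{\{x,y\}\text{ of color }c}\Big(e^{ij(x,y)s}|x\rangle\langle y|+e^{ij(y,x)s}|y\rangle\langle x|\Big).
\end{equation}
Its square is the projection $P_c$ onto the sites touched by that color. Divide the period into $2m+1$ intervals of length $\tau$. For each color in turn, apply
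\begin{equation}
H=-\frac{\pi}{2\tau}S_c(0)\qquad\text{and then}\qquad H=\frac{\pi}{2\tau}S_c(s).
\end{equation}
In the last interval apply $H=-(\pi/\tau)|o\rangle\langle o|$ at one site $o$. Colored hopping sequences have been used to produce boundary modes on Euclidean~\cite{rudner} and hyperbolic~\cite{hyperbolic} lattices. The ingredient added here is the choice of phases \eqref{flow}.

One pair of pulses gives
\begin{equation}
e^{-i\pi S_c(s)/2}\,e^{i\pi S_c(0)/2}=1-P_c+S_c(s)S_c(0).
\end{equation}
This operator is diagonal. It multiplies $|x\rangle$ by $e^{ij(x,y)s}$ when $\{x,y\}$ has color $c$. By \eqref{flow}, the product over all colors multiplies every site by $e^{is}$. The exact evolution operator is therefore
\begin{equation}\label{tree}
U(s)=e^{is}\,\big(1-2|o\rangle\langle o|\big).
\end{equation}

The state $|o\rangle$ is cyclic with $\phi=s+\pi$. It begins each hopping pulse on a single site, so its mean energy vanishes during these pulses. The last pulse contributes $-\pi$ to the energy integral in \eqref{gamma}. Thus
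\begin{equation}
\gamma(s)=s,\qquad C=1 .
\end{equation}

Now let $V'$ be any drive at distance less than $\pi/2$ from this one. By \eqref{move}, along the segment from $V$ to $V'$ the spectrum stays in two disjoint arcs centered at $\pm e^{is}$. The spectral projection of the arc around $-e^{is}$ varies continuously, so it keeps rank one. It defines a cyclic family whose eigenvalue stays within an angle $\pi/2$ of $-e^{is}$, and whose charge is therefore $1$. Replacing $s$ by $Cs$ gives any other integer. This proves result 3:

\medskip\noindent
(E) \emph{On every non-amenable lattice, and for every integer $C$, there is an open ball of drives of radius $\pi/2$ all of which have a cyclic family of charge $C$.}

\medskip
On the trivalent tree, orient the edges so that each site has one incoming and two outgoing edges, and set $j=1$ along this orientation. The model then has seven pulses. If it is cut down to a finite set $F$, the site $x$ acquires the winding $\sum_{y\in F,\,y\sim x}j(x,y)$. These windings add up to zero, so the boundary carries the compensating charge. On the infinite tree no compensating states remain.

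In the language of operator algebras, \eqref{tree} reflects the vanishing of the class of the identity in the $K$-theory of finite-range operators on a non-amenable space~\cite{roe}.

\subsection{Saturation of the speed limit}

We now drop locality, and split the Hilbert space into three infinite-dimensional blocks. We construct a loop of self-adjoint pairs $(h_1;h_2)$ with
\begin{equation}\label{pair}
\|h_1\|,\|h_2\|\le\pi,\qquad e^{ih_1(s)}e^{ih_2(s)}=e^{i\sigma(s)},
\end{equation}
where the scalar $e^{i\sigma}$ winds once. This is related to Phillips's bound $2\pi$ on the exponential length of tensor products with the Cuntz algebra $\mathcal O_\infty$~\cite{phillips}.

Write $+--$ for the block operator ${\rm diag}(\pi,-\pi,-\pi)$, and so on. We use two moves, neither of which changes $e^{ih_1}e^{ih_2}$.

\medskip\noindent
(R) Any two patterns containing both signs are unitarily equivalent, because both eigenspaces have infinite dimension. The unitary group is norm connected, so they are joined by a path along which $e^{ih}=-1$.

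\smallskip\noindent
(F$_i$) If the pair equals $(\pi;-\pi)$ on block $i$, deform it there through $(u;-u)$ to $(-\pi;\pi)$.

\medskip\noindent
Start at $({-}{-}{-};{+}{+}{-})$ and raise the scalar $h_1$ from $-\pi$ to $\pi$. The product winds once. Then close the loop by
\begin{align}
({+}{+}{+};{+}{+}{-})&\xrightarrow{\rm R}({+}{+}{+};{+}{-}{-})\xrightarrow{{\rm F}_2}({+}{-}{+};{+}{+}{-})\nonumber\\
&\xrightarrow{\rm R}({+}{-}{-};{-}{+}{-})\xrightarrow{{\rm F}_1}({-}{-}{-};{+}{+}{-}).
\end{align}
This establishes \eqref{pair}.

Given $0<g\le2\pi$, put $\kappa=g/2\pi$. Apply $H=-2h_2/T$ during the first half of the period and $H=-2\kappa h_1/T$ during the second. Then
\begin{equation}
U(s)=e^{i\sigma(s)}\,e^{-i(1-\kappa)h_1(s)},\qquad\mathcal A\le2\pi+2\pi\kappa=2\pi+g .
\end{equation}
The open arc of length $g$ centered at $-e^{i\sigma}$ is free of spectrum, and it winds once. Equality therefore holds in \eqref{speed}, which completes result 4.

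\section{Comparison with the chiral anomaly}

Consider a chiral fermion on a circle of length $L$ threaded by a flux $s$,
\begin{equation}\label{weyl}
H=-i\partial_x-s/L,\qquad E_n=(2\pi n-s)/L .
\end{equation}
One level crosses zero for each flux quantum, which is the Hamiltonian form of the two-dimensional anomaly~\cite{nn}. At $T=L$ the evolution operator is $U(s)=e^{is}$. The hopping pulses of Section 3.2 produce exactly this operator.

The two systems escape the argument of Section 2.4 in different ways. The Hamiltonian \eqref{weyl} is periodic in $s$ only up to a gauge transformation, and the total derivative in \eqref{first} leaves the boundary term $T/L$. The lattice Hamiltonian is strictly periodic, but no regulator satisfies \eqref{reg}.

Several properties were used in~\cite{fujikawa} to separate anomalies from geometric phases. The generic charge of a cyclic geometric phase has four of the properties assigned there to anomalies.

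\medskip\noindent
1. It is independent of the state, by (A) and (B), although the value of $\gamma$ is not.

\smallskip\noindent
2. It is exactly quantized at finite $T$ and survives finite perturbations, by (E).

\smallskip\noindent
3. It can be nonzero only with infinitely many degrees of freedom, by (C).

\smallskip\noindent
4. It is measured by a Jacobian which a formal calculation misses. Cyclicity of the trace would give $J=0$, as in \eqref{first}. For the model \eqref{tree}, the definition \eqref{jac} gives $J[\rho]=1$ for every density matrix $\rho$.

\medskip\noindent
We do not claim that the lattice model breaks a chiral symmetry. What it shares with the anomaly is the winding of the whole spectrum, with no compensating level.

\section{Conclusion}

The triviality proposed in~\cite{fujikawa} holds for the cyclic Abelian phases of generic drives on every amenable lattice and for confined Schr\"odinger particles. It fails on an open set of drives on every non-amenable lattice. On a lattice, the existence of a stable exact monopole charge is thus decided by the ratio of boundary to volume. The least integrated bandwidth that protects such a charge by a gap $g$ is $2\pi+g$.

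Genericity refers throughout to the distance \eqref{dist}. On lattices it involves only on-site and nearest-neighbor perturbations, while in the continuum we also allow finite-rank ones. The non-Abelian statement assumes a gap, and the Hamiltonians which attain the speed limit are not required to be local. The best constant for nearest-neighbor drives on a given non-amenable lattice remains to be found.

\end{document}
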